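\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\dom}{{\rm dom}}
\newcommand{\nor}{{\rm nor}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\leT}{\leq_{\rm T}}
\newcommand{\leRF}{\leq_{\rm RF}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbP}{{\mathbb P}}
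\newcommand{\bbR}{{\mathbb R}}
\newcommand{\newpart}[2]{\bigskip
  \begin{center}\Large Part #1\\ #2\end{center}\medskip
  \renewcommand{\thesection}{#1.\arabic{section}}}

\begin{document}

\title[Cofinal types of measures]{Cofinal types of measures:\\
minimal types and descending chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55, 03E04; Secondary 03E35}

\begin{abstract}
We show that the Tukey order on the $\kappa$--complete ultrafilters on a
measurable cardinal $\kappa$ need not be well-founded. Relative to a
measurable limit of measurables, it is consistent that $2^\kappa=\kappa^+$
and every partial order of size $\kappa^+$ embeds into it. In ZFC we
determine its minimal elements: they are the types of the normal measures,
and distinct normal measures are always incomparable. We also describe the
ultrafilters which are Tukey reducible to a normal measure.
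\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
We answer two questions about the Tukey order, which compares ultrafilters
as directed sets. Throughout, $\kappa$ is a measurable cardinal, and a {\em
measure\/} is a non-principal $\kappa$--complete ultrafilter on a set of
size $\kappa$.

The first question is what lies at the bottom of this order. On $\omega$,
Dobrinen and Todorcevic \cite{DT} showed that Tukey reductions defined on a
P--point can be made continuous. It is proved in Raghavan and Todorcevic
\cite{RT} that the ultrafilters reducible to a selective ultrafilter are, up
to isomorphism, its countable Fubini powers. The theory at a measurable
cardinal was developed by Benhamou and Dobrinen \cite{BD}, which is the
closest earlier work. They extended the continuity theorem, related the top
type to the Galvin property, and used the Mitchell order to separate the
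types of measures. Normal measures are the natural counterparts of selective
ultrafilters, but the Ramsey theorem for infinite sets, which is available
on $\omega$, has no analogue for them. We prove the following in ZFC.
\begin{itemize}
\item Distinct normal measures are Tukey incomparable, and their types are
exactly the minimal types of measures (Corollary \ref{minimal}).
\item If $W$ is normal and $U\leT W$, then $U$ is isomorphic to a finite
power of $W$, or all finite powers of $W$ are Rudin--Frol\'{\i}k
predecessors of $U$ (Theorem \ref{powers}).
\end{itemize}
The second alternative is impossible under the Ultrapower Axiom. We do not
know whether ZFC alone excludes it.

The second question is whether the Tukey order on measures is well-founded.
The Rudin--Keisler order on measures and the Mitchell order are well-founded
(see Kanamori \cite{Ka76} and Mitchell \cite{Mi}). In $L[U]$ all measures
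are isomorphic to powers of one normal measure (Kunen \cite{Ku}), and so
there is only one Tukey type there, as noted in \cite{BD}. On $\omega$,
Raghavan and Shelah \cite{RS} used Martin's Axiom to embed
$\cP(\omega)/{\rm fin}$ into the P--points. Their map is an embedding for
the Rudin--Keisler order too, so such a result cannot hold at $\kappa$. We
know of no earlier example of an infinite Tukey descending sequence of
measures. We show that the Tukey order can nevertheless be very far from
well-founded.
\begin{itemize}
\item If a measurable limit of measurables is consistent, then it is
consistent that $\kappa$ is measurable, $2^\kappa=\kappa^+$, and every
partial order of size at most $\kappa^+$ embeds into the Tukey order of the
P--points on $\kappa$ (Corollary \ref{final}).
\end{itemize}

Part A contains the ZFC results. Section A.1 gives a level by level form of
the continuity theorem. In Section A.2 we use it to find the minimal types,
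and in Section A.3 we analyze the type of a normal measure. Part B is
devoted to the consistency result. Section B.4 obtains certain trees of sets
from the ideals of Galvin, Jech and Magidor \cite{GJM}. In Section B.5 we
turn branches through these trees into P--points, and in Section B.6 we
choose the branches. Building an object generic over an ultrapower in
$\kappa^+$ steps goes back to Kunen and Paris \cite{KP}, and the
diagonalization in B.6 follows the pattern of the Kleene--Post construction
of incomparable Turing degrees.

\begin{notation}
\begin{enumerate}
\item Unexplained terminology is as in Jech \cite{Je}. For a measure $U$,
the ultrapower embedding is $j_U:V\to\Ult(V,U)$, and $[f]_U$ is the object
represented by $f$. Underlying sets of measures are subsets of $V_\kappa$.
\item A family of sets is ordered by inclusion, and $\pi_*U$ is the image of
an ultrafilter $U$ under a function $\pi$. A set is {\em positive\/} for a
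filter $F$ if its complement is not in $F$. A set $K$ {\em decides\/} a set
$B$ if $K\subseteq B$ or $K\cap B=\emptyset$.
\item Conditions in a L\'evy collapse are partial functions, and larger
functions are stronger. A forcing notion is {\em $\lambda$--closed\/} if
increasing sequences of length less than $\lambda$ have upper bounds.
\end{enumerate}
\end{notation}

\begin{definition}
Let $U,W$ be measures.
\begin{enumerate}
\item {\em A reduction of $U$ to $W$} is an inclusion preserving map
$\varphi:W\to U$ such that every member of $U$ includes some $\varphi(X)$.
We write $U\leT W$ if there is one. (This is equivalent to Tukey
reducibility of $(U,\supseteq)$ to $(W,\supseteq)$; see \cite{DT}.) Taking
images of sets shows that $\pi_*W\leT W$.
\item If $[\pi]_W=\kappa$, then $\nor(W)=\pi_*W$ is the normal measure
derived from $j_W$.
\item {\em A levelling\/} of a set $S$ is a function $\pi:S\to\kappa$ whose
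fibres have size less than $\kappa$. For $X\subseteq S$ we then let
$X_{\leq\alpha}=\{x\in X:\pi(x)\leq\alpha\}$. A measure $W$ on $S$ is {\em a
P--point\/} if $[\pi]_W=\kappa$ for some levelling $\pi$. (This is
equivalent to the usual definition; see \cite{Ka76}.) Normal measures are
P--points.
\item Let $W$ be a measure on $I$. For all $i$ in some member of $W$, let
$E_i$ be a $\kappa$--complete ultrafilter on $R_i$, where the sets
$R_i\subseteq R$ are pairwise disjoint. Then
\[\textstyle\sum_W E_i=\big\{A\subseteq R:\{i:A\cap R_i\in E_i\}\in W\big\}.\]
We write $W\leRF U$ if $U$ is of this form. The Fubini power $W^{n+1}$ is
the $W^n$--sum of copies of $W$.
\end{enumerate}
\end{definition}

\begin{remark}\label{facts}
The following classical facts will be used; see \cite{Je}, \cite{Ka}.
\begin{enumerate}
\item If $U$ is a measure on $\kappa$ and $N=\Ult(V,U)$, then
${}^\kappa N\subseteq N$, $V_{\kappa+1}\subseteq N$, $U\notin N$, and
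$2^\kappa<j_U(\kappa)<(2^\kappa)^+$.
\item If $[\pi]_W=\kappa$ and $X^\alpha\in W$ for $\alpha<\kappa$, then
$\{x:(\forall\alpha<\pi(x))(x\in X^\alpha)\}\in W$.
\item (Bernstein) Given at most $\theta$ sets, each of size at least
$\theta\geq\omega$, there is a set which none of them decides.
\item (Tarski) Let $F$ be a proper $\kappa$--complete filter on a set $R$,
$|R|\leq\kappa$, and let $\theta<\kappa$. If there are no $\theta$ pairwise
disjoint $F$--positive sets, then $R$ can be partitioned into fewer than
$\theta$ atoms of $F$. Here an {\em atom\/} is a positive set which is not
the union of two disjoint positive sets. This uses the inaccessibility of
$\kappa$.
\end{enumerate}
\end{remark}

\newpart{A}{The bottom of the Tukey order}

\section{Reading reductions level by level}
The proposition below is a version of the continuity theorems of \cite{DT}
and \cite{BD}. We include the proof because we need to know exactly how much
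of a set $X$ determines each piece of $\varphi(X)$.

\begin{definition}
Let $\pi$ be a levelling of $S$ and $\sigma$ a levelling of $R$. {\em A
code\/} is a sequence $f=\langle f_\alpha:\alpha<\kappa\rangle$ of functions
$f_\alpha:\cP(S_{\leq\alpha})\to\cP(\sigma^{-1}\{\alpha\})$. For every
$X\subseteq S$ we put
\[\Phi_f(X)=\bigcup_{\alpha<\kappa}f_\alpha(X_{\leq\alpha}).\]
\end{definition}

Each code is a subset of $V_\kappa$, so there are at most $2^\kappa$ codes.

\begin{proposition}\label{code}
Let $W$ be a P--point on $S$, and let $\pi$ be a levelling with
$[\pi]_W=\kappa$. Let $U\leT W$ be a measure on $R$, and let $\sigma$ be any
levelling of $R$. Then there is a code $f$ such that $\Phi_f\rest W$ is a
reduction of $U$ to $W$.
\end{proposition}

\begin{proof}
Fix a reduction $\varphi$. Call a pair $(y,t)$ {\em negative at $\alpha$} if
$\sigma(y)=\alpha$ and there is $Y\in W$ with $Y_{\leq\alpha}=t$ and
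$y\notin\varphi(Y)$. In this case choose such a set $Y^{y,t}$. Since
$\kappa$ is inaccessible, fewer than $\kappa$ pairs are negative at $\alpha$,
so the intersection $X^\alpha$ of the corresponding sets $Y^{y,t}$ is in
$W$. Let
\[X^*=\{x\in S:(\forall\alpha<\pi(x))(x\in X^\alpha)\}\in W.\]

Suppose that $X\in W$, $X\subseteq X^*$, $\sigma(y)=\alpha$ and
$t=X_{\leq\alpha}$. If $y\notin\varphi(X)$, then $(y,t)$ is negative at
$\alpha$. Conversely, if $(y,t)$ is negative at $\alpha$, then
$X\subseteq t\cup X^\alpha\subseteq Y^{y,t}$, and so $y\notin\varphi(X)$.
Hence, letting
\[f_\alpha(s)=\{y\in\sigma^{-1}\{\alpha\}:(y,s\cap X^*)\mbox{ is not
negative at }\alpha\},\]
we get $\Phi_f(X)=\varphi(X\cap X^*)$ for all $X\in W$. This map is a
reduction.
\end{proof}

\begin{corollary}\label{count}
At most $2^\kappa$ measures on $\kappa$ are Tukey reducible to a given
P--point.
\end{corollary}

\section{Minimal types}
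Note that $\Phi_f(X)$ is defined also for $X\notin W$. We will use this to
forget about $W$ altogether.

\begin{theorem}\label{unique}
If $W$ is a P--point, $U$ is a normal measure and $U\leT W$, then
$U=\nor(W)$.
\end{theorem}

\begin{proof}
Let $W$ be on $S$, and let $\pi$ be a levelling with $[\pi]_W=\kappa$. Apply
\ref{code}, with the identity as the levelling of $\kappa$, to get a code
$f$. Thus for all $X\subseteq S$ and $\alpha<\kappa$ we have
\[\alpha\in\Phi_f(X)\quad\Longleftrightarrow\quad
\alpha\in f_\alpha(X_{\leq\alpha}).\]
Suppose that $U\neq\nor(W)$. Choose $Z\in\nor(W)\setminus U$ and let
$X^0=\pi^{-1}[Z]\in W$. Write $j=j_U$, $N=\Ult(V,U)$, and put
\[\cS=\{X\subseteq X^0:\kappa\in j(f)_\kappa(X)\}.\]
Since $V_{\kappa+1}\subseteq N$, we have $\cS\in N$.

\begin{claim}\label{cl1}
For every $X\subseteq X^0$ we have $\Phi_f(X)\in U$ if and only if
$X\in\cS$.
\end{claim}

\begin{proof}[Proof of the Claim]
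For $\alpha<\kappa$ the set $X_{\leq\alpha}$ belongs to $V_\kappa$, so it is
fixed by $j$. Therefore the members of $j(X)$ whose $j(\pi)$--level is less
than $\kappa$ are exactly the members of $X$. No member of $j(X)$ has level
$\kappa$, because $\kappa\notin j(Z)$. Hence $j(X)_{\leq\kappa}=X$, and by
the normality of $U$,
\[\Phi_f(X)\in U\quad\Longleftrightarrow\quad\kappa\in j(\Phi_f(X))\quad
\Longleftrightarrow\quad\kappa\in j(f)_\kappa(X).\qedhere\]
\end{proof}

It follows that
\[U=\{A\subseteq\kappa:(\exists X\in\cS)(\Phi_f(X)\subseteq A)\}.\]
Indeed, the inclusion $\supseteq$ is immediate from \ref{cl1}. For the other
one, given $A\in U$ choose $X\in W$ with $\Phi_f(X)\subseteq A$. Then
$\Phi_f(X\cap X^0)$ is a subset of $A$ and a member of $U$, and so
$X\cap X^0\in\cS$ by \ref{cl1}.

But $f$, $\pi$, $\cS$ and $\cP(\kappa)$ all belong to $N$. Thus $U\in N$,
contradicting \ref{facts}(1).
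\end{proof}

\begin{corollary}\label{minimal}
\begin{enumerate}
\item Distinct normal measures are Tukey incomparable.
\item A measure is Tukey minimal if and only if it is Tukey equivalent to a
normal measure.
\item Two P--points $W,W'$ have a common Tukey lower bound among measures if
and only if $\nor(W)=\nor(W')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clause (1) is a special case of \ref{unique}. For every measure $U$ we have
$\nor(U)\leT U$, so a minimal measure is equivalent to a normal one. If $W$
is normal and $U\leT W$, then $\nor(U)=W$ by \ref{unique}, and hence
$W\leT U$. This gives (2). If $U$ is below both $W$ and $W'$, then
$\nor(W)=\nor(U)=\nor(W')$ by \ref{unique}. The converse in (3) is clear.
\end{proof}

So the number of minimal types equals the number of normal measures, and
there is a least type exactly when $\kappa$ carries only one normal measure.

\section{The type of a normal measure}
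If $W$ is normal, then by Rowbottom's theorem the map sending $X\in W$ to
the set of increasing $n$--tuples from $X$ is a reduction of $W^n$ to $W$.
Here we look for a converse. The main step is to split off one copy of $W$.

\begin{proposition}\label{split}
Suppose that $W$ is a normal measure, $U$ is a measure and $U\leT W$. Then
$U=\sum_W E_\alpha$, where each $E_\alpha$ is either principal or a measure
with $E_\alpha\leT W$.
\end{proposition}

\begin{proof}
Let $U$ be on $R$, let $[\pi]_U=\kappa$, and put
$R_\alpha=\pi^{-1}\{\alpha\}$. (These sets may have size $\kappa$.) By
\ref{unique} we have $\pi_*U=W$. Fix a reduction $\varphi$ of $U$ to $W$.
Below, $\alpha$ ranges over infinite ordinals less than $\kappa$, and
$\theta_\alpha=2^{|\alpha|}$.

For $t\subseteq\alpha+1$ let $F_{\alpha,t}$ be the filter on $R_\alpha$,
possibly improper, generated by
\[\{\varphi(Y)\cap R_\alpha:Y\in W\ \&\ Y\cap(\alpha+1)=t\}.\]
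As $\varphi$ preserves inclusion, $F_{\alpha,t}$ is $\kappa$--complete, and
$t'\subseteq t$ implies $F_{\alpha,t}\subseteq F_{\alpha,t'}$. For $Y\in W$
we abbreviate $F_{\alpha,Y\cap(\alpha+1)}$ to $F_\alpha^Y$.

\begin{claim}\label{cl2}
There is $X^*\in W$ such that for every $Y\in W$ with $Y\subseteq X^*$ we
have $\{\alpha:F^Y_\alpha\mbox{ is proper}\}\in W$.
\end{claim}

\begin{proof}[Proof of the Claim]
Whenever $F_{\alpha,t}$ is improper, choose $Y^{\alpha,t}\in W$ with
$Y^{\alpha,t}\cap(\alpha+1)=t$ and
$\varphi(Y^{\alpha,t})\cap R_\alpha=\emptyset$. Let $X^*$ consist of those
$\xi$ which belong to all the chosen sets $Y^{\alpha,t}$ with $\alpha<\xi$.
Then $X^*\in W$. If $Y\subseteq X^*$ is in $W$ and $F^Y_\alpha$ is improper,
then $Y\subseteq Y^{\alpha,Y\cap(\alpha+1)}$, so
$\alpha\notin\pi[\varphi(Y)]$. It remains to note that
$\pi[\varphi(Y)]\in W$.
\end{proof}

\begin{claim}\label{cl3}
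There is $X\in W$ such that for no $\alpha$ are there $\theta_\alpha$
pairwise disjoint $F^X_\alpha$--positive sets.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\alpha$. Let $\cT_\alpha$ be the set of all $t\subseteq\alpha+1$ for
which there are $\theta_\alpha$ pairwise disjoint $F_{\alpha,t}$--positive
sets, and choose such a family for each $t\in\cT_\alpha$. Altogether we have
chosen at most $\theta_\alpha$ sets. They cut $R_\alpha$ into at most
$2^{\theta_\alpha}<\kappa$ cells. By $\kappa$--completeness, an
$F_{\alpha,t}$--positive union of cells includes an
$F_{\alpha,t}$--positive cell. So for each $t\in\cT_\alpha$ there are at
least $\theta_\alpha$ cells which are $F_{\alpha,t}$--positive. By
\ref{facts}(3) there is a union of cells $A_\alpha\subseteq R_\alpha$ such
that both $A_\alpha$ and $R_\alpha\setminus A_\alpha$ are
$F_{\alpha,t}$--positive for every $t\in\cT_\alpha$.

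Since $U$ is an ultrafilter, there is $X\in W$ such that $\varphi(X)$
decides $\bigcup_\alpha A_\alpha$. Then for each $\alpha$ one of the sets
$A_\alpha$, $R_\alpha\setminus A_\alpha$ is in $F^X_\alpha$. Hence
$X\cap(\alpha+1)\notin\cT_\alpha$.
\end{proof}

Fix $X^*$ and $X$ as in the claims. Since
$F^X_\alpha\subseteq F^{X\cap X^*}_\alpha$, the set
$I=\{\alpha:F^X_\alpha\mbox{ is proper}\}$ is in $W$. For $\alpha\in I$ use
\ref{facts}(4) to partition $R_\alpha$ into fewer than $\theta_\alpha$ atoms
of $F^X_\alpha$, and label these atoms by distinct subsets of $\alpha$. For
$y\in\pi^{-1}[I]$ let $c(y)\subseteq\pi(y)$ be the label of the atom
containing $y$. Then $Z=[c]_U$ is a subset of $\kappa$. As
$j_U(Z)\cap\kappa=Z$, we get
\[R'=\{y\in\pi^{-1}[I]:c(y)=Z\cap\pi(y)\}\in U.\]
For $\alpha\in\pi[R']$ the set $R'\cap R_\alpha$ is a single atom of
$F^X_\alpha$. Thus
\[E_\alpha=\{B\subseteq R_\alpha:B\cap R'\mbox{ is
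$F^X_\alpha$--positive}\}\]
is a $\kappa$--complete ultrafilter. It is generated by $F^X_\alpha$
together with $R'\cap R_\alpha$. So if it is not principal, then
\[Y\longmapsto\varphi\big((X\cap(\alpha+1))\cup(Y\setminus(\alpha+1))\big)
\cap R'\cap R_\alpha\]
is a reduction of $E_\alpha$ to $W$.

Finally, let $A\in U$. Choose $Y\in W$ such that $Y\subseteq X\cap X^*$ and
$\varphi(Y)\subseteq A\cap R'$. For $W$--almost all $\alpha$, the filter
$F^Y_\alpha$ is proper. It extends $F^X_\alpha$ and contains
$A\cap R'\cap R_\alpha$, so for these $\alpha$ we have
$A\cap R_\alpha\in E_\alpha$. Thus $U\subseteq\sum_W E_\alpha$, and equality
follows as both sides are ultrafilters.
\end{proof}

\begin{theorem}\label{powers}
Suppose that $W$ is a normal measure, $U$ is a measure and $U\leT W$. Then
either $U$ is isomorphic to $W^n$ for some $n\geq1$, or $W^n\leRF U$ for all
$n\geq1$. If $U$ is a P--point, then it is isomorphic to $W$.
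\end{theorem}

\begin{proof}
Suppose that $U=\sum_{W^n}E_u$, where each $E_u$ is principal or is a
measure reducible to $W$. For $n=1$ this is given by \ref{split}. If almost
all $E_u$ are principal, then $U$ is isomorphic to $W^n$. Otherwise almost
all of them are measures, and by \ref{split} we may write
$E_u=\sum_W E_{u,\alpha}$. Then $U=\sum_{W^{n+1}}E_{u,\alpha}$, and we
continue. If the process never stops, we get the second alternative.

If $U$ is a P--point, then in the proof of \ref{split} we may take $\pi$ to
be a levelling. Then all $E_\alpha$ are principal.
\end{proof}

\begin{corollary}
Assume the Ultrapower Axiom, and let $W$ be a normal measure. The measures
Tukey reducible to $W$ are, up to isomorphism, exactly the finite powers of
$W$.
\end{corollary}

\begin{proof}
Goldberg \cite[Ch.~5]{Go} proved that under the Ultrapower Axiom a countably
complete ultrafilter has only finitely many Rudin--Frol\'{\i}k predecessors
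up to isomorphism. The powers $W^n$ are pairwise non-isomorphic, so
\ref{powers} applies.
\end{proof}

\begin{problem}
Can the second alternative of \ref{powers} occur? (Gitik \cite{Gi} showed
that, consistently, a measure has infinitely many Rudin--Frol\'{\i}k
predecessors.)
\end{problem}

\newpart{B}{Building descending chains}

\section{Getting deciding trees}
Our P--points will be built from the following objects.

\begin{definition}\label{tree}
Let $\lambda$ be a regular uncountable cardinal and $\nu\geq2$. {\em A
$(\lambda,\nu)$--deciding tree on $Y$} is a system
$\langle B_q:q\in{}^{<\lambda}\nu\rangle$ of subsets of $Y$ such that
\begin{enumerate}
\item[(a)] $B_r\subseteq B_q$ if and only if $q\subseteq r$, and
\item[(b)] for all $B\subseteq Y$ and $q\in{}^{<\lambda}\nu$ there is
$r\supseteq q$ such that $B_r$ decides $B$.
\end{enumerate}
\end{definition}

By (a), all the sets $B_q$ are non-empty. The family $\cK$ in the next proof
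is the closed dense family of positive sets due to Laver and to Galvin, Jech
and Magidor \cite{GJM}. We only arrange part of it into a tree.

\begin{proposition}\label{collapse}
Let $\lambda$ be regular and uncountable, let $\mu>\lambda$ be measurable,
and let $\nu=2^\mu$. If $G\subseteq\Col(\lambda,{<}\mu)$ is generic over
$V$, then in $V[G]$ there is a $(\lambda,\nu)$--deciding tree on $\mu$.
\end{proposition}

\begin{proof}
The forcing $\bbP=\Col(\lambda,{<}\mu)$ consists of the partial functions
$p$ on $\mu\times\lambda$ of size less than $\lambda$ with
$p(\rho,\xi)<\rho$. Let $E$ be a normal ultrafilter on $\mu$, with
ultrapower $i:V\to N$. Then $i(\bbP)\cong\bbP\times\bbP'$, where $\bbP'$
consists of the conditions with domain included in
$[\mu,i(\mu))\times\lambda$.

Call $F\in V$ {\em admissible\/} if $\dom(F)\in E$ and each $F(\beta)$ is a
condition in $\bbP$ with domain included in $[\beta,\mu)\times\lambda$. The
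members of $\bbP'$ are exactly the $[F]_E$ for admissible $F$. In $V[G]$ let
\[K(F)=\{\beta\in\dom(F):F(\beta)\in G\},\qquad
\cK=\{K(F):F\mbox{ is admissible}\}.\]
If $H\subseteq\bbP'$ is generic over $V[G]$, then $i$ extends to $V[G]$, and
$\mu\in i(K(F))$ if and only if $[F]_E\in H$. Consequently,
\begin{enumerate}
\item[$(*)_1$] if $K(F')\subseteq K(F)$, then $[F]_E\subseteq[F']_E$.
\end{enumerate}
Indeed, otherwise some generic $H$ would contain $[F']_E$ but not $[F]_E$.
Also, by {\L}o\'s's theorem,
\begin{enumerate}
\item[$(*)_2$] every extension of $[F]_E$ in $\bbP'$ is $[F']_E$ for some
admissible $F'$ with $K(F')\subseteq K(F)$.
\end{enumerate}

\begin{claim}\label{cl4}
In $V[G]$ the following hold.
\begin{enumerate}
\item For every decreasing sequence in $\cK$ of length less than $\lambda$,
some member of $\cK$ is included in all its terms.
\item If $K\in\cK$ and $B\subseteq\mu$, then some $K'\in\cK$ with
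$K'\subseteq K$ decides $B$.
\item Every $K\in\cK$ has $\nu$ subsets in $\cK$ such that no member of
$\cK$ is included in two of them.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(1)\quad Let $\langle K(F_\xi):\xi<\delta\rangle$ be decreasing,
$\delta<\lambda$. The sequence $\langle F_\xi:\xi<\delta\rangle$ is in $V$,
as $\bbP$ is $\lambda$--closed. By $(*)_1$, for all $\beta$ in some member
of $E$ the conditions $F_\xi(\beta)$ are defined and increase with $\xi$.
For these $\beta$ let $F(\beta)$ be their union. Then $K(F)$ is as required.

(2)\quad Let $K=K(F)$ and let $\dot B$ be a name for $B$. By the genericity
of $G$ there are $p\in G$ and an extension $p'\in\bbP'$ of $[F]_E$ such that
$p\cup p'$ decides the statement $\mu\in i(\dot B)$ over $N$. Represent $p'$
by $F'$ as in $(*)_2$. After shrinking its domain, we may assume that the
conditions $p\cup F'(\beta)$ all decide the respective statements
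$\beta\in\dot B$, and in the same way. Then $K(F')$ decides $B$.

(3)\quad Let $K=K(F)$. Choose $\rho\in[\nu,i(\mu))$ with $(\rho,0)$ outside
the domain of $[F]_E$. Prescribing the value at $(\rho,0)$ gives $\nu$
pairwise incompatible extensions of $[F]_E$. Now use $(*)_2$ and $(*)_1$.
\end{proof}

Counting names, we may list the subsets of $\mu$ in $V[G]$ as
$\langle C_\eta:\eta<\nu\rangle$. Choose $B_q\in\cK$ by induction on the
length of $q$. At limit lengths use \ref{cl4}(1). Given $B_q$, use
\ref{cl4}(3) and then \ref{cl4}(2) to get sets
$B_{q\conc\eta}\subseteq B_q$ such that $B_{q\conc\eta}$ decides $C_\eta$
and no member of $\cK$ is included in two of them.

Clause \ref{tree}(b) is clear, and $q\subseteq r$ implies
$B_r\subseteq B_q$. Suppose that $B_r\subseteq B_q$. If $q$ and $r$ are
incomparable, then $B_r$ is included in two of the sets $B_{s\conc\eta}$,
where $s$ is their longest common initial segment. If $r\subsetneq q$, then
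all the sets $B_{r\conc\eta}$ are included in one of them. Both cases are
impossible, so $q\subseteq r$.
\end{proof}

\begin{definition}
Let $(\boxtimes)_\kappa$ be the following statement: $\kappa$ is measurable,
$2^\kappa=\kappa^+$, and for unboundedly many regular $\lambda<\kappa$ there
are ordinals $\nu,Y<\kappa$ and a $(\lambda,\nu)$--deciding tree on $Y$.
\end{definition}

\begin{theorem}\label{model}
Assume GCH, and let $\kappa$ be a measurable limit of measurable cardinals.
Then $(\boxtimes)_\kappa$ holds in a generic extension.
\end{theorem}

\begin{proof}
Let $\langle\mu_\xi:\xi<\kappa\rangle$ be the increasing enumeration of the
measurable cardinals below $\kappa$ which are not limits of measurables. Put
\[\lambda_\xi=\big(\sup(\{\omega\}\cup\{\mu_\eta:\eta<\xi\})\big)^{+3}
<\mu_\xi.\]
Let $\bbP$ be the Easton support iteration of length $\kappa$ which forces
with $\Col(\lambda_\xi,{<}\mu_\xi)$ at stage $\lambda_\xi$ and is trivial at
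all other stages. (For the standard facts about such iterations see Cummings
\cite{Cu}.) Let $G\subseteq\bbP$ be generic.

The part of the iteration before stage $\lambda_\xi$ has a dense subset of
size less than $\lambda_\xi$. So it preserves the regularity of
$\lambda_\xi$ and the measurability of $\mu_\xi$. By \ref{collapse}, stage
$\lambda_\xi$ adds a $(\lambda_\xi,\nu)$--deciding tree on $\mu_\xi$ with
$\nu<\kappa$. The rest of the iteration is $\lambda_{\xi+1}$--closed. It
adds no subsets of $\mu_\xi$ and no sequences of ordinals of length at most
$\lambda_\xi$, so the tree is still deciding in $V[G]$.

The forcing $\bbP$ has size $\kappa$ and is $\kappa$--cc, so
$2^\kappa=\kappa^+$ in $V[G]$. Let $j:V\to M$ be the ultrapower by a normal
measure. Then $j(\bbP)\cong\bbP*\dot\bbR$, where $\bbR$ is $\kappa^+$--closed
in $M[G]$, since stage $\kappa$ is trivial. The model $M[G]$ is closed under
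$\kappa$--sequences from $V[G]$, and it contains only $|j(\kappa)|=\kappa^+$
maximal antichains of $\bbR$. Thus in $V[G]$ there is a filter on $\bbR$
generic over $M[G]$. Hence $j$ extends to $V[G]$, and $\kappa$ is measurable
there.
\end{proof}

\section{Getting P--points and reductions}
For the rest of the paper we fix the following.

\begin{context}\label{con}
\begin{enumerate}
\item[(a)] $(\boxtimes)_\kappa$ holds, $W$ is a normal measure, and
$M=\Ult(V,W)$.
\item[(b)] For each $\alpha<\kappa$,
$\langle B^\alpha_q:q\in Q_\alpha\rangle$ is a
$(\lambda_\alpha,\nu_\alpha)$--deciding tree on $Y_\alpha$, where
$Q_\alpha={}^{<\lambda_\alpha}\nu_\alpha$, $\lambda_\alpha>2^{|\alpha|}$,
and $\lambda_\alpha,\nu_\alpha,Y_\alpha<\kappa$.
\item[(c)] $\lambda$, $\nu$, $Y$ and $\langle B_q:q\in Q\rangle$ are the
members of $M$ represented by these sequences.
\item[(d)] $S=\bigcup_{\alpha<\kappa}\{\alpha\}\times Y_\alpha$, with the
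levelling $\pi(\alpha,y)=\alpha$. For $A\subseteq S$ we let
$A_\alpha=\{y:(\alpha,y)\in A\}$ and $A^*=[\alpha\mapsto A_\alpha]_W$.
\end{enumerate}
\end{context}

Thus in $M$ the cardinal $\lambda$ is regular, $\lambda>2^\kappa$, and
$\langle B_q:q\in Q\rangle$ is a deciding tree on $Y$. As
${}^\kappa M\subseteq M$, the true cofinality of $\lambda$ is greater than
$\kappa$, and $Q$ is closed under unions of chains of length at most
$\kappa$. The map $A\mapsto A^*$ is onto $\cP(Y)\cap M$. It preserves
complements and intersections of fewer than $\kappa$ sets.

\begin{definition}
{\em A branch\/} is a function $h:\lambda\to\nu$ all of whose proper initial
segments are in $Q$. For a branch $h$ we let
\[U_h=\{A\subseteq S:(\exists i<\lambda)(B_{h\rest i}\subseteq A^*)\}.\]
The branch $h$ is {\em decisive\/} if every subset of $Y$ belonging to $M$
is decided by some $B_{h\rest i}$.
\end{definition}

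\begin{proposition}\label{ppoint}
If $h$ is a decisive branch, then $U_h$ is a P--point,
$[\pi]_{U_h}=\kappa$, and $\nor(U_h)=W$.
\end{proposition}

\begin{proof}
The sets $B_{h\rest i}$ are non-empty and decreasing, and the cofinality of
$\lambda$ is greater than $\kappa$. So $U_h$ is a proper
$\kappa$--complete filter. It is an ultrafilter because $h$ is decisive. For
$X\in W$ we have $(\pi^{-1}[X])^*=Y$. Hence $\pi_*U_h=W$, the ultrafilter
$U_h$ is non-principal, and $[\pi]_{U_h}\geq\kappa$.

Suppose that $p$ is a function on $S$ with $p(\alpha,y)<\alpha$ whenever
$\alpha>0$. The sets $(p^{-1}\{\xi\})^*$, for $\xi<\kappa$, are the fibres
of the function $j_W(p)(\kappa,\cdot):Y\to\kappa$, so they cover $Y$. There
is one $i<\lambda$ such that $B_{h\rest i}$ decides all of them. Then
$B_{h\rest i}$ is included in one of them, and so $p$ is constant on a set
in $U_h$. Thus $[\pi]_{U_h}=\kappa$.
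\end{proof}

If $e:\lambda\to\lambda$ is a strictly increasing function from $M$ and
$q\in Q$, then $q\circ e$ denotes the composition, with domain
$\{i:e(i)\in\dom(q)\}$. It is again a member of $Q$. We use the same
notation for $Q_\alpha$.

\begin{proposition}\label{reduce}
Let $e\in M$ be a strictly increasing function from $\lambda$ to $\lambda$.
If $h$ and $h'=h\circ e$ are decisive branches, then $U_{h'}\leT U_h$.
\end{proposition}

\begin{proof}
Let $e=[\alpha\mapsto e_\alpha]_W$, where each
$e_\alpha:\lambda_\alpha\to\lambda_\alpha$ is strictly increasing. For
$A\subseteq S$ put
\[X(A)=\{\alpha<\kappa:(\exists r\in Q_\alpha)(B^\alpha_r\subseteq
A_\alpha)\},\]
and for $\alpha\in X(A)$ put
\[t_\alpha(A)=\bigcup\{q\in Q_\alpha:A_\alpha\subseteq B^\alpha_q\}.\]
If $B^\alpha_r\subseteq A_\alpha\subseteq B^\alpha_q$, then $q\subseteq r$
by \ref{tree}(a). Therefore $t_\alpha(A)\in Q_\alpha$, and it is an initial
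segment of every $r$ with $B^\alpha_r\subseteq A_\alpha$. Define
\[\varphi(A)=\bigcup_{\alpha\in X(A)}\{\alpha\}\times
B^\alpha_{t_\alpha(A)\circ e_\alpha}.\]

If $A\subseteq A'$, then $X(A)\subseteq X(A')$, and
$t_\alpha(A')\subseteq t_\alpha(A)$ for $\alpha\in X(A)$. So
$\varphi(A)\subseteq\varphi(A')$.

Suppose that $A\in U_h$, say $B_{h\rest i}\subseteq A^*$. By {\L}o\'s's
theorem $X(A)\in W$, and $t=[\alpha\mapsto t_\alpha(A)]_W$ is an initial
segment of $h\rest i$. Then $t\circ e$ is an initial segment of $h'$ and
$\varphi(A)^*=B_{t\circ e}$. Thus $\varphi(A)\in U_{h'}$.

Finally, suppose that $C\in U_{h'}$, say $B_{h'\rest i}\subseteq C^*$. Let
$q=h\rest e(i)$, so that $q\circ e=h'\rest i$. Write
$q=[\alpha\mapsto q_\alpha]_W$ with $q_\alpha\in Q_\alpha$, and let
\[X=\{\alpha:B^\alpha_{q_\alpha\circ e_\alpha}\subseteq C_\alpha\}\in W,
\qquad A=\bigcup_{\alpha\in X}\{\alpha\}\times B^\alpha_{q_\alpha}.\]
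Then $A^*=B_q$, so $A\in U_h$. Moreover $X(A)=X$, and
$t_\alpha(A)=q_\alpha$ for $\alpha\in X$. Hence $\varphi(A)\subseteq C$.
\end{proof}

\section{Getting non-reductions, and the embedding theorem}
Let $\cA$ be the family of all unbounded subsets of $\lambda$ which belong
to $M$. For $a\in\cA$ let $e_a:\lambda\to a$ be the increasing enumeration.
If $q$ is a member of $Q$ or a branch, we write $q^a=q\circ e_a$.

\begin{theorem}\label{branch}
There is a branch $g$ such that every $g^a$, $a\in\cA$, is a decisive
branch, and for all $a,b\in\cA$:
\begin{enumerate}
\item if $a\subseteq b$, then $U_{g^a}\leT U_{g^b}$;
\item if $a\setminus b$ is unbounded in $\lambda$, then
$U_{g^a}\not\leT U_{g^b}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We will use the following observation.
\begin{enumerate}
\item[$(\oplus)$] If $q,r\in Q$, $a\in\cA$ and $q^a\subseteq r$, then there
is $q'\in Q$ with $q\subseteq q'$ and $(q')^a=r$.
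\end{enumerate}
To get $q'$, write the new values of $r$ at the next points of $a$, and fill
the gaps with zeros.

Consider the following requirements on $q\in Q$. Codes are taken with
respect to the levelling $\pi$ of $S$ on both sides.
\begin{enumerate}
\item[$(\alpha)_i$] For $i<\lambda$: \ $i\in\dom(q)$.
\item[$(\beta)_{a,B}$] For $a\in\cA$ and $B\in\cP(Y)\cap M$: \ $B_{q^a}$
decides $B$.
\item[$(\gamma)_{a,b,f}$] For a code $f$ and $a,b\in\cA$ with $a\setminus b$
unbounded: \ for every branch $g\supseteq q$, either $\Phi_f(Z)\notin
U_{g^a}$ for some $Z\in U_{g^b}$, or some member of $U_{g^a}$ includes no
set $\Phi_f(Z)$ with $Z\in U_{g^b}$.
\end{enumerate}
Each of them is inherited by extensions.

\begin{claim}\label{cl5}
Given one of these requirements, every $q\in Q$ has an extension in $Q$
satisfying it.
\end{claim}

\begin{proof}[Proof of the Claim]
For $(\alpha)_i$ this is trivial. For $(\beta)_{a,B}$ apply \ref{tree}(b) in
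$M$ to $q^a$, and then use $(\oplus)$.

Consider $(\gamma)_{a,b,f}$. Extending $q$, we may assume that
$\dom(q)\in a\setminus b$. Then, for $\varepsilon<2$,
\[(q\conc\varepsilon)^a=(q^a)\conc\varepsilon\quad\mbox{ and }\quad
(q\conc\varepsilon)^b=q^b.\]
Choose $A\subseteq S$ with $A^*=B_{(q^a)\conc0}$. By \ref{tree}(a), for
every branch $g$ we have $A\in U_{g^a}$ if and only if
$(q^a)\conc0\subseteq g^a$.
\smallskip

\noindent{\sc Case 1:} There are $r\in Q$ and $Z\subseteq S$ such that
$q^b\subseteq r$, $B_r\subseteq Z^*$ and $\Phi_f(Z)\subseteq A$.

By $(\oplus)$ there is $q'\supseteq q\conc1$ with $(q')^b=r$. If
$g\supseteq q'$ is a branch, then $Z\in U_{g^b}$ and $A\notin U_{g^a}$. So
$\Phi_f(Z)\notin U_{g^a}$, and $q'$ satisfies the requirement.
\smallskip

\noindent{\sc Case 2:} There are no such $r$ and $Z$.

Let $q'=q\conc0$, and let $g\supseteq q'$ be a branch. Then $A\in U_{g^a}$.
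If $Z\in U_{g^b}$, then $B_r\subseteq Z^*$ for some initial segment $r$ of
$g^b$, and we may take $r\supseteq q^b$. So $\Phi_f(Z)\not\subseteq A$, and
again $q'$ satisfies the requirement.
\end{proof}

In $M$ the sets $\cP(\lambda)$ and $\cP(Y)$ have size less than
$j_W(\kappa)$, and $|j_W(\kappa)|=2^\kappa=\kappa^+$. There are also at most
$\kappa^+$ codes. So we may list all the requirements in a sequence of
length $\kappa^+$. Using \ref{cl5}, and taking unions at limit stages, build
an increasing sequence in $Q$ of length $\kappa^+$ which meets all of them.
Let $g$ be its union.

By $(\alpha)$, $g$ is a branch, and hence so is each $g^a$. By $(\beta)$,
each $g^a$ is decisive. If $a\subseteq b$, then
$g^a=g^b\circ(e_b^{-1}\circ e_a)$, so (1) follows from \ref{reduce}. If
$U_{g^a}\leT U_{g^b}$, then by \ref{ppoint} and \ref{code} there is a code
$f$ such that $\Phi_f\rest U_{g^b}$ is a reduction. When $a\setminus b$ is
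unbounded, this contradicts $(\gamma)_{a,b,f}$.
\end{proof}

\begin{theorem}\label{embed}
Assume $(\boxtimes)_\kappa$, and let $W$ be a normal measure. For every
partial order $(P,\leq)$ of size at most $\kappa^+$ there are P--points
$U^p$, $p\in P$, such that $\nor(U^p)=W$ and
\[U^p\leT U^{p'}\quad\Longleftrightarrow\quad p\leq p'.\]
\end{theorem}

\begin{proof}
We work in Context \ref{con}. The order $P$ need not belong to $M$, so we
first embed it into one that does. Let $\theta=(2^\kappa)^M<\lambda$.
Partial orders have the amalgamation property. So the usual chain
construction of length $\kappa^+$ (J\'onsson \cite{Jo}), carried out in $M$,
gives a partial order $\preceq$ on $\theta$ such that in $M$:
\begin{enumerate}
\item[$(\odot)$] if $P_1$ is a partial order of size at most $\kappa$ and
$P_0\subseteq P_1$, then every embedding of $P_0$ into $(\theta,\preceq)$
extends to an embedding of $P_1$.
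\end{enumerate}
Since ${}^\kappa M\subseteq M$, the statement $(\odot)$ holds in $V$ too.
Adding the points of $P$ one at a time, we may therefore assume that $P$ is
a suborder of $(\theta,\preceq)$.

For $p<\theta$ let
\[a_p=\{\theta\cdot\zeta+s:\zeta<\lambda\ \&\ s\preceq p\}\in\cA.\]
If $p\preceq p'$, then $a_p\subseteq a_{p'}$. Otherwise
$a_p\setminus a_{p'}$ contains $\theta\cdot\zeta+p$ for every
$\zeta<\lambda$, so it is unbounded. Take $g$ from \ref{branch} and let
$U^p=U_{g^{a_p}}$. By \ref{ppoint} and \ref{branch} these measures are as
required.
\end{proof}

\begin{corollary}\label{final}
Suppose that ZFC is consistent with a measurable limit of measurable
cardinals. Then it is consistent that $\kappa$ is measurable,
$2^\kappa=\kappa^+$, and every partial order of size at most $\kappa^+$
embeds into the Tukey order of the P--points on $\kappa$. In particular,
there may be P--points $U_n$ on $\kappa$ with
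\[U_0>_{\rm T}U_1>_{\rm T}U_2>_{\rm T}\cdots.\]
\end{corollary}

\begin{proof}
We may assume GCH, since it can be forced while preserving all measurable
cardinals (Jensen \cite{Jn}). Apply \ref{model} and \ref{embed}, and copy
the measures from $S$ to $\kappa$ by a bijection.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By \ref{count}, in this model a partial order with a largest element
embeds into the P--points if and only if its size is at most $\kappa^+$.
\item By \ref{unique}, all terms of a Tukey descending sequence of P--points
have the same derived normal measure, and none of them is isomorphic to it.
So some construction of non-normal P--points is unavoidable here.
\end{enumerate}
\end{remark}

\begin{problem}
Does one measurable cardinal suffice for the consistency of an infinite
Tukey descending sequence of measures? Does the Ultrapower Axiom imply that
there is no such sequence?
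\end{problem}

\begin{thebibliography}{99}
\bibitem{BD} T.~Benhamou and N.~Dobrinen, {\em Cofinal types of ultrafilters
over measurable cardinals}, J. Symbolic Logic, published online 2024.

\bibitem{Cu} J.~Cummings, {\em Iterated forcing and elementary embeddings},
Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{DT} N.~Dobrinen and S.~Todorcevic, {\em Tukey types of
ultrafilters}, Illinois J. Math. 55 (2011), 907--951.

\bibitem{GJM} F.~Galvin, T.~Jech and M.~Magidor, {\em An ideal game},
J. Symbolic Logic 43 (1978), 284--292.

\bibitem{Gi} M.~Gitik, {\em Some constructions of ultrafilters over a
measurable cardinal}, Ann. Pure Appl. Logic 171 (2020).

\bibitem{Go} G.~Goldberg, {\em The Ultrapower Axiom}, De Gruyter, 2022.

\bibitem{Je} T.~Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{Jn} R.~B.~Jensen, {\em Measurable cardinals and the GCH}, Axiomatic
Set Theory, Proc. Sympos. Pure Math. 13, Part II, Amer. Math. Soc., 1974,
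175--178.

\bibitem{Jo} B.~J\'onsson, {\em Homogeneous universal relational systems},
Math. Scand. 8 (1960), 137--142.

\bibitem{Ka76} A.~Kanamori, {\em Ultrafilters over a measurable cardinal},
Ann. Math. Logic 10 (1976), 315--356.

\bibitem{Ka} A.~Kanamori, {\em The Higher Infinite}, second edition,
Springer, 2003.

\bibitem{Ku} K.~Kunen, {\em Some applications of iterated ultrapowers in set
theory}, Ann. Math. Logic 1 (1970), 179--227.

\bibitem{KP} K.~Kunen and J.~B.~Paris, {\em Boolean extensions and
measurable cardinals}, Ann. Math. Logic 2 (1971), 359--377.

\bibitem{Mi} W.~J.~Mitchell, {\em Sets constructible from sequences of
ultrafilters}, J. Symbolic Logic 39 (1974), 57--66.

\bibitem{RS} D.~Raghavan and S.~Shelah, {\em On embedding certain partial
orders into the P-points under Rudin--Keisler and Tukey reducibility},
Trans. Amer. Math. Soc. 369 (2017), 4433--4455.

\bibitem{RT} D.~Raghavan and S.~Todorcevic, {\em Cofinal types of
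ultrafilters}, Ann. Pure Appl. Logic 163 (2012), 185--199.
\end{thebibliography}

\end{document}
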